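# The Dokuchaev–Exel theorems from overlapping copies of an algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dokuchaev and Exel proved that the crossed product by a partial action is associative when its domains are (L,R)-associative. They also proved that a partial action on a unital algebra has an enveloping action, necessarily unique, exactly when its domains are unital. We derive both theorems from one picture: a G-set covered by copies of the algebra that overlap in ideals. Associativity becomes the equation (uv)w = u(vw) on one overlap, which is the hypothesis itself. The enveloping action comes from the fact that the identity element of a triple overlap does not depend on the order of the three copies. The proofs use no outside results.

## 1. The theorems, earlier proofs, and what is new

Algebras are associative algebras over a field and need not be unital. The zero algebra counts as unital. Everything below also holds over a commutative ring.

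A *partial action* α of a group G on an algebra A consists of ideals $D_g$ and algebra isomorphisms $\alpha_g:D_{g^{-1}}\to D_g$ such that $D_1=A$, $\alpha_1=\mathrm{id}$, and

> **(P)** whenever $\alpha_g(\alpha_h(a))$ is defined, $\alpha_{gh}(a)$ is defined and equals it.

This is [DE, Definition 1.1]. It implies $\alpha_{g^{-1}}=\alpha_g^{-1}$. The *crossed product* is the space $A\rtimes_\alpha G=\bigoplus_g D_g\delta_g$ with the possibly nonassociative multiplication
$$(a\delta_g)(b\delta_h)=\alpha_g\big(\alpha_{g^{-1}}(a)\,b\big)\,\delta_{gh}.$$

A *multiplier* of an algebra I is a pair (L,R) of linear maps I → I satisfying
$$L(ab)=L(a)b,\qquad R(ab)=aR(b),\qquad R(a)b=aL(b).$$
For example, if I is an ideal of C, then left and right multiplication by any c ∈ C form a multiplier of I. The algebra I is *(L,R)-associative* if LR′ = R′L for all multipliers (L,R) and (L′,R′). It is *idempotent* if I² = I, and *non-degenerate* if no nonzero a ∈ I has aI = Ia = 0.

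An *enveloping action* for α is an action β of G by automorphisms on an algebra B that contains a copy of A as an ideal, such that
$$A\cap\beta_g(A)=D_g,\qquad \beta_g|_{D_{g^{-1}}}=\alpha_g,\qquad B=\sum_{g\in G}\beta_g(A).\tag{E}$$
Since the $\beta_g(A)$ are ideals, the last condition says that they generate B.

The paper [DE] has two principal theorems, and we prove both.

**Theorem A** ([DE, Theorem 3.1, Corollaries 3.2 and 3.4]). *If every $D_g$ is (L,R)-associative, then $A\rtimes_\alpha G$ is associative. The same conclusion holds if every $D_g$ is idempotent or non-degenerate, and in particular if A is semiprime.*

**Theorem B** ([DE, Theorem 4.5]). *Let A be unital. Then α has an enveloping action if and only if every $D_g$ is unital. Any two enveloping actions are related by an equivariant isomorphism that is the identity on A.*

### Earlier proofs

The proof of Theorem A in [DE] expands both bracketings into nested expressions in α. It tracks domains in order to split and cancel these maps, and arrives at an identity between a multiplier and a conjugated multiplier. Exel and Vieira [EV, §3] use the same calculation for inverse semigroups.

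For Theorem B, [DE] embeds A in the function algebra $A^G$ using the maps $\theta_g(a)=\alpha_g(a1_{g^{-1}})$, where $1_g$ is the identity of $D_g$. The simplest complete proof I know is the group case of the Hopf-algebraic argument of Alves and Batista [AB, §2]. It has four steps:

1. Establish the composition law $\theta_g\theta_h(a)=1_g\theta_{gh}(a)$.
2. Use this law to construct the enveloping action in $A^G$.
3. Define a comparison map on sums of translates, and check that it is well defined and multiplicative.
4. Prove injectivity using the lemma that a finite sum of unital ideals is unital [DE, Lemma 4.4].

Dokuchaev, Jerez and Vilca-Rodríguez [DJV] recently constructed globalizations in general varieties of algebras, as quotients of $KG\otimes A$ over the base ring K. There one must check that the product descends to the quotient, that it satisfies the required identities, and that A embeds.

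### What is new

The contribution is the proofs. We first globalize α *as an action on a set*, which is always possible and takes a few lines. After that, no calculation with compositions or domains of the $\alpha_g$ remains.

- In Theorem A, the two bracketings are read off as (uv)w and u(vw). There is nothing to split, cancel or reduce.
- In Theorem B, the composition law of step 1 is replaced by the symmetry of an intersection of three sets. The checks of step 3 disappear, because the comparison map is multiplication by central idempotents. The lemma of step 4 is not needed.

The G-set of §2 is due to Abadie [Ab] and Kellendonk–Lawson [KL]. Khrypchenko and Novikov [KN] used such families of overlapping algebras, as generalized amalgams, to study globalization in varieties and for semigroups. The product algebra in §4 is a coordinate-free form of $A^G$, and comparing every enveloping action with one standard model follows [AB]. I have not found the deductions of §§3–4 from this picture in the literature.

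## 2. Overlapping copies of A

On G × A, write
$$(g,a)\sim(h,b)\quad\text{if }\alpha_{h^{-1}g}(a)\text{ is defined and equals }b.$$
This relation is reflexive because $\alpha_1=\mathrm{id}$, symmetric because $\alpha_{g^{-1}}=\alpha_g^{-1}$, and transitive by (P). Let X be the set of classes [g,a]. The group acts on X by ${}^s[g,a]=[sg,a]$.

For each g, the map a ↦ [g,a] is injective. Let $A_g\subseteq X$ be its image, with the algebra structure copied from A, and identify A with $A_1$. The following facts restate the definitions.

**(X1)** The overlap $A_g\cap A_h$ is an ideal of both $A_g$ and $A_h$, isomorphic to $D_{g^{-1}h}$, and the two algebra structures agree on it. Indeed, it is the copy of $D_{g^{-1}h}$ in $A_g$, glued to the copy of $D_{h^{-1}g}$ in $A_h$ by the algebra isomorphism $\alpha_{h^{-1}g}$.

**(X2)** Each s ∈ G maps $A_g$ isomorphically onto $A_{sg}$.

**(X3)** We have $A\cap A_g=D_g$, and ${}^ga=\alpha_g(a)$ for $a\in D_{g^{-1}}$.

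By (X1), two elements of X that lie in a common copy have an unambiguous product. We multiply elements of X only in that situation.

## 3. Proof of Theorem A

By (X2) and (X3), the multiplication of the crossed product is given by the classical formula
$$(a\delta_g)(b\delta_h)=(a\cdot{}^gb)\,\delta_{gh},\tag{1}$$
with the product taken in $A_g$. This product lies in both of the ideals $A\cap A_g$ and $A_g\cap A_{gh}$ of $A_g$, so it does belong to $D_{gh}$.

Take $x=a\delta_g$, $y=b\delta_h$, $z=c\delta_k$, and put
$$u=a\in A_g,\qquad v={}^gb\in I:=A_g\cap A_{gh},\qquad w={}^{gh}c\in A_{gh}.$$
By (1) and (X2),
$$(xy)z=(uv)w\;\delta_{ghk},\qquad x(yz)=u(vw)\;\delta_{ghk}.$$
Since I is an ideal of both $A_g$ and $A_{gh}$, the elements u and w define multipliers of $I\cong D_h$. If $D_h$ is (L,R)-associative, then (uv)w = u(vw) by definition. **This proves the first assertion.**

For the special cases we include the rebracketing argument of [DE, Proposition 2.5]. Any three factors from I ∪ {u} associate, since they lie in $A_g$. So do any three from I ∪ {w}, since they lie in $A_{gh}$. Hence, for s,t ∈ I,
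$$\begin{aligned}
(u(st))w&=((us)t)w=(us)(tw)=u(s(tw))=u((st)w),\\
((uv)w)t&=(uv)(wt)=u(v(wt))=u((vw)t)=(u(vw))t,\\
t((uv)w)&=(t(uv))w=((tu)v)w=(tu)(vw)=t(u(vw)).
\end{aligned}$$
Let d = (uv)w − u(vw) ∈ I. If I is idempotent, the first line gives d = 0 by linearity in v. The other two lines give dI = Id = 0, so d = 0 also if I is non-degenerate.

Finally, for any ideal J of A, the set {a ∈ J : aJ = Ja = 0} is an ideal of A with square zero. Thus every ideal of a semiprime algebra is non-degenerate. ∎

## 4. Proof of Theorem B

If an ideal I of an algebra C has an identity e, then ce = ece = ec for all c ∈ C. So e is central, and c ↦ ce is a homomorphism C → I. If another ideal J has an identity f, then ef is the identity of I ∩ J, and therefore I ∩ J = IJ.

### Necessity

In an enveloping action, $D_g=A\cap\beta_g(A)$ has the identity $1_A\,\beta_g(1_A)$.

### Existence

Suppose every $D_g$ is unital. By (X1), each overlap $A_g\cap A_h$ has an identity $e_{g,h}$. Write $e_g=e_{g,g}$ for the identity of $A_g$. Computing in $A_g$, we see that
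$$e_{g,h,k}:=e_{g,h}\,e_{g,k}\quad\text{is the identity of }A_g\cap A_h\cap A_k.\tag{2}$$
In particular, **$e_{g,h,k}$ is symmetric in g, h, k.**

Let $P=\prod_{k\in G}A_k$. The group acts on P by the automorphisms $(\beta_sf)_{sk}={}^s(f_k)$. Define
$$\varphi:X\to P,\qquad \varphi(u)=(u\,e_{g,k})_{k\in G}\quad\text{for }u\in A_g.$$
This does not depend on the copy chosen. Indeed, if $u\in A_g\cap A_h$, then $ue_{g,k}=ue_{g,h}e_{g,k}=ue_{g,h,k}$, which is symmetric in g and h.

On each $A_g$, the map φ is an algebra homomorphism, and it is injective there because the g-th coordinate of φ(u) is u. It is equivariant because ${}^se_{g,k}=e_{sg,sk}$ by (X2).

Using the symmetry again,
$$\varphi(e_g)\,\varphi(e_h)=(e_{g,k}\,e_{h,k})_k=(e_{g,h,k})_k=\varphi(e_{g,h}).$$
Consequently, for $u\in A_g$ and $v\in A_h$,
$$\varphi(u)\varphi(v)=\varphi(u)\,\varphi(e_{g,h})\,\varphi(v)=\varphi\big((ue_{g,h})v\big)\in\varphi(A_g\cap A_h).\tag{3}$$

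By (3), $B=\sum_g\varphi(A_g)$ is a subalgebra of P in which every $\varphi(A_g)$ is an ideal. These ideals are unital, so (3) also gives
$$\varphi(A)\cap\varphi(A_g)=\varphi(A)\,\varphi(A_g)\subseteq\varphi(D_g).$$
The reverse inclusion holds because $D_g=A\cap A_g$.

Equivariance and (X3) give $\beta_g(\varphi(A))=\varphi(A_g)$ and $\beta_g(\varphi(a))=\varphi(\alpha_g(a))$ for $a\in D_{g^{-1}}$. Thus B is β-invariant, and (E) holds once A is identified with φ(A).

### Uniqueness

Let γ be any enveloping action, on an algebra C ⊇ A, and let a,b ∈ A. If $\gamma_g(a)=\gamma_h(b)$, then $a\in A\cap\gamma_{g^{-1}h}(A)=D_{g^{-1}h}$ and $\alpha_{h^{-1}g}(a)=b$. That is, (g,a) ∼ (h,b). The converse follows at once from (E).

So $[g,a]\mapsto\gamma_g(a)$ identifies X equivariantly with a subset of C, and identifies each algebra $A_g$ with the ideal $\gamma_g(A)$. The $e_k$ are now central idempotents of C, and
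$$\Phi:C\to P,\qquad \Phi(c)=(c\,e_k)_{k\in G}$$
is an equivariant algebra homomorphism.

For $u\in A_g$ we have $ue_k=ue_ge_k=ue_{g,k}$. Hence Φ extends φ and maps $C=\sum_g A_g$ onto B.

If Φ(c) = 0, write $c=u_1+\dots+u_n$ with $u_i\in A_{g_i}$. The commuting linear operators $t\mapsto t-te_{g_i}$ on C all fix c, while their product kills every $u_i$. Hence c = 0.

Thus every enveloping action is equivariantly isomorphic to (B,β), by an isomorphism that respects the embeddings of A. ∎
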